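\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}


\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Remarks on Poincar\'e constants of Ball's bodies and radial couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kolesnikov and E.~Milman which transfers a Poincar\'e inequality from a log-concave measure $\mu$ to its K.~Ball body $K_\mu$. The two measures are coupled along rays, and the cost of the coupling is bounded by applying the Poincar\'e inequality of $\mu$ to the gauge of $K_\mu$. No Hardy inequality, differentiation of a map or smoothing is needed. With one more estimate, the same coupling removes the theorem's dependence on the in-radius. We also simplify two other results of their paper: the spectral-gap of the unit-ball of $\ell_p^n$, here with an explicit constant for all $p$, and the bound on the Poincar\'e constant by boundary curvature, here in a stronger form.
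\end{abstract}

\section{Introduction}

Given a probability measure $\mu$ on Euclidean space $(\Real^n,\abs{\cdot})$, $n \geq 2$, its Poincar\'e constant $P^N_\mu$ is the least number for which:
\[
\Var_\mu g \leq P^N_\mu \int \abs{\nabla g}^2 d\mu \;\;\; \forall \text{ locally Lipschitz } g : \Real^n \rightarrow \Real .
\]
Testing only linear functions defines $P^{Lin}_\mu \leq P^N_\mu$. For a convex body $\Omega$, we write $\lambda_\Omega$ and $\lambda_{\partial \Omega}$ for the uniform probability measures on $\Omega$ and $\partial \Omega$, and $P^N_\Omega$, $P^{Lin}_\Omega$ for the (finite) constants of $\lambda_\Omega$. Volume and surface area are denoted by $\abs{\Omega}$ and $\abs{\partial \Omega}$. The letters $c, C$ stand for positive universal constants, not always the same ones.

Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that $P^N_\Omega \leq C P^{Lin}_\Omega$. A standard tool in the study of this question is a theorem of E.~Milman \cite[Theorem 1.5]{EMilman}: there is a universal $C_0 \geq 1$ so that for every convex body $\Omega$:
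\begin{equation} \label{eq:Milman}
\sqrt{P^N_\Omega} \leq C_0 \sup_{g \; 1\text{-Lipschitz}} \; \inf_{b \in \Real} \int \abs{g - b} d\lambda_\Omega .
\end{equation}

Now let $\mu = f(x) dx$ be a log-concave probability measure with barycenter at the origin. Its Ball body is:
\begin{equation} \label{eq:gauge}
K_\mu := \set{x \; ; \; \norm{x} \leq 1} ~,~ \norm{x} := \brac{n \int_0^\infty r^{n-1} f(rx) dr}^{-1/n} .
\end{equation}
This is a convex body with the origin in its interior (Ball \cite{Ball}; see \cite{KlartagPert} when $f$ is not even). We will also use Fradelizi's inequality \cite{Fradelizi}:
\begin{equation} \label{eq:Fradelizi}
M := \sup f \leq e^n f(0) .
\end{equation}
The transference theorem of Kolesnikov and Milman \cite[Theorem 16]{KM} states that if $K_\mu \supset R B_2^n$ and $n$ is large enough, then:
\begin{equation} \label{eq:main}
P^N_{K_\mu} \leq C \, Q \, f(0)^{2/n} P^N_\mu ~,~ Q := \frac{1}{R^2} \int \abs{x}^2 d\lambda_{K_\mu} ,
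\end{equation}
and that $K_\mu$ inherits the KLS bound from $\mu$ when $Q$ is bounded. It gave a new proof of that bound for the unit-balls $B_p^n$ of $\ell_p^n$ with $p \in [1,2]$, due to Sodin \cite{Sodin}. A further computation covered bounded $p \geq 2$, a case due to Lata{\l}a and Wojtaszczyk \cite{LW}.

The proof in \cite{KM} passes from $K_\mu$ to its boundary by a Hardy inequality with a boundary term. It then smooths the body, computes the operator norm of the differential of $x \mapsto x/\norm{x}$, and integrates that norm using a comparison between radial moments of $f$. An earlier and longer unpublished argument of Klartag and Milman is reported in \cite[Remark 17]{KM}. Proofs of the full KLS conjecture have recently appeared, by Bizeul, Klartag and Lehec \cite{BKL}, building on work of Song and Zhang, and by Balasubramanian and Kasiviswanathan \cite{BaKa}. Together with a comparison of covariances they imply (\ref{eq:main}), even without the factor $Q$. They are much more involved than anything in \cite{KM}, and we do not use them.

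The main purpose of this note is to prove (\ref{eq:main}), in every dimension, by a direct coupling (Section \ref{sec:main}). Sliding a $\mu$-distributed point along its ray turns it into a uniform point of a dilate of $K_\mu$. The distance it travels is governed by the fluctuations of $\norm{x}$ under $\mu$. Since $\norm{\cdot}$ is $1/R$-Lipschitz, these are controlled by the very Poincar\'e inequality we wish to transfer. The only results quoted in the proof of (\ref{eq:main}) are (\ref{eq:Milman}), (\ref{eq:Fradelizi}) and the convexity of $K_\mu$. All three are also quoted in \cite{KM}, and none of the steps of that proof listed above is needed.

The remaining sections are complements, on which Section \ref{sec:main} does not depend. In Section \ref{sec:free} we remove the factor $Q$, which settles all the balls $B_p^n$ at once. For these we also give a direct argument which avoids even (\ref{eq:Milman}). Lastly, in Section \ref{sec:curv} we strengthen the curvature bound \cite[Theorem 11]{KM}, without using the Brenier map, its regularity theory or Colesanti's inequality.

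Several ideas behind the coupling are known. The representation of a uniform point by an independent radius and direction is classical (see \cite{SZ} for $B_p^n$), and radial transport from $\mu$ to $K_\mu$ was studied by Milman and Sodin \cite{MS}. Bobkov \cite{BobkovRadial} separated radius from direction to estimate the spectral-gap of rotation-invariant measures. Cattiaux and Guillin \cite{CG} combined (\ref{eq:Milman}) with Wasserstein distances, and with radial projection onto a Euclidean sphere. Closest to our argument is the later work of Kolesnikov and Milman \cite{KMOrlicz} on level sets of $f$. There, a Wasserstein estimate between a measure on an annulus and the cone measure is the second of three steps, the others being a density comparison and a Hardy inequality. Our observation is that for $K_\mu$ one coupling does all of the work.

\section{From $\mu$ to $K_\mu$ by a radial coupling} \label{sec:main}

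In this section and the next, $\mu = f(x) dx$ is a log-concave probability measure with barycenter at the origin, and $K = K_\mu$. Let $X$ have law $\mu$, and let $U$ be independent of $X$, with $\P(U \leq t) = t^n$ for $t \in [0,1]$. Define:
\[
S := \norm{X} ~,~ \Theta := X / S ~,~ Y := U \Theta .
\]
In polar coordinates, (\ref{eq:gauge}) says that $\abs{K \cap A} = \mu(A)$ for every Borel cone $A$ with apex at the origin. Hence $\abs{K} = 1$, and for $t \in [0,1]$:
\[
\P(Y \in tK \cap A) = t^n \mu(A) = \abs{tK \cap A} .
\]
Thus $Y$ is uniformly distributed in $K$. Note that $\E U = \frac{n}{n+1}$ and $\E U^2 = \frac{n}{n+2}$.

\subsection{The transference theorem}

\begin{theorem}[Kolesnikov--Milman] \label{thm:main}
If $K \supset R B_2^n$, then for every $n \geq 2$:
\[
P^N_K \leq C \, Q \, f(0)^{2/n} P^N_\mu ~,~ Q = \frac{1}{R^2} \int \abs{x}^2 d\lambda_K .
\]
\end{theorem}

\begin{proof}
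Set $a := \E S / \E U$. Since $\P(S \leq t) = \mu(tK) \leq M t^n$, the variable $S$ stochastically dominates $M^{-1/n} U$. By (\ref{eq:Fradelizi}), it follows that $1/a \leq M^{1/n} \leq e f(0)^{1/n}$.

The gauge $\norm{x}$ is subadditive and at most $\abs{x}/R$, so it is $1/R$-Lipschitz. Applying the Poincar\'e inequality of $\mu$ to the gauge and to the coordinate functions, we get:
\[
\Var S \leq \frac{P^N_\mu}{R^2} ~,~ \Var (aU) = \frac{(\E S)^2}{n(n+2)} \leq \frac{\E \abs{X}^2}{n(n+2) R^2} \leq \frac{P^N_\mu}{(n+2) R^2} .
\]
Now $X - aY = (S - aU) \Theta$, where $S$ and $aU$ are independent and have the same mean. Also $\E \abs{\Theta}^2 = \E \abs{Y}^2 / \E U^2 = \frac{n+2}{n} Q R^2$. By Cauchy--Schwarz:
\[
\brac{\E \abs{X - aY}}^2 \leq \brac{\Var S + \Var (aU)} \E \abs{\Theta}^2 \leq \frac{n+3}{n} Q P^N_\mu \leq 4 Q P^N_\mu .
\]
As $\abs{\Theta} \geq R$, we have $Q \geq 1/2$. So for any $1$-Lipschitz $g$, with $b := \E g(X/a)$:
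\[
\E \abs{g(Y) - b} \leq \E \abs{Y - X/a} + \sqrt{\Var g(X/a)} \leq \frac{2 \sqrt{Q} + 1}{a} \sqrt{P^N_\mu} \leq \frac{4}{a} \sqrt{Q P^N_\mu} .
\]
We conclude from (\ref{eq:Milman}) that:
\begin{equation} \label{eq:with-a}
P^N_K \leq 16 C_0^2 \, Q \, P^N_\mu / a^2 \leq 16 e^2 C_0^2 \, Q \, f(0)^{2/n} P^N_\mu .
\end{equation}
\end{proof}

\subsection{Linear functionals}

The statement on the KLS bound is deduced in \cite{KM} by quoting a comparison between $P^{Lin}_\mu$ and $P^{Lin}_K$. The coupling also yields the half of that comparison which is needed.

\begin{lemma} \label{lem:lin}
If $\P(S > s) \leq 1/10$, then $P^{Lin}_\mu \leq C s^2 P^{Lin}_K$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear functional of norm one, and let $\sigma^2 := \Var \ell(X)$. Like any centered log-concave random variable, $\ell(X)$ takes each sign with probability at least $1/e$, and its density is at most $1/\sigma$ (e.g. \cite[Lemmas 5.4 and 5.5]{LV}). So each of the two events $\set{\pm \ell(X) \geq \sigma/6}$ has probability at least $1/e - 1/6 > 1/5$. Intersecting with $\set{S \leq s}$, and then with the independent event $\set{U \geq 1/2}$, we find for both signs:
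\[
\P \brac{\pm \ell(Y) \geq \frac{\sigma}{12 s}} \geq \frac{1}{20} .
\]
Whatever the mean of $\ell(Y)$ is, this forces $\Var \ell(Y) \geq \frac{1}{20} \brac{\frac{\sigma}{12 s}}^2$.
\end{proof}

\begin{corollary} \label{cor:KLS}
If $K \supset R B_2^n$ and $P^N_\mu \leq A P^{Lin}_\mu$, then $P^N_K \leq C Q A P^{Lin}_K$.
\end{corollary}

\begin{proof}
Since $\E S \leq a$, Markov's inequality allows $s = 10 a$ in Lemma \ref{lem:lin}. Insert the result into the first inequality of (\ref{eq:with-a}).
\end{proof}

Theorem \ref{thm:main} and Corollary \ref{cor:KLS} together contain all of \cite[Theorem 16]{KM}.

\section{Removing the dependence on the in-radius} \label{sec:free}

\subsection{A thin-shell estimate for the gauge}

The inscribed ball served to show that $S$ is concentrated. In fact $S$ is always concentrated, because $S^{-n}$ is close to $f(X)$ on a logarithmic scale. This is in the spirit of the comparison between Ball's bodies and level sets due to Klartag and V.~Milman \cite{KlartagVMilman}. Set:
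\[
V := -\log f(X) ~,~ h := \E V .
\]
We use the inequality $\Var V \leq n$, valid for every log-concave density on $\Real^n$. It is due to Nguyen and to Wang, sharpening a result of Bobkov and Madiman; see \cite{FMW} for a short proof and references.

\begin{proposition} \label{prop:shell}
$\E \abs{n \log S - h} \leq 8 \sqrt{n}$.
\end{proposition}

\begin{proof}
Write $Z := n \log S$. It is integrable, since $\P(Z \leq z) \leq M e^z$ and $\E S < \infty$. By log-concavity and (\ref{eq:Fradelizi}), for $t \in (0,1)$:
\[
f(tx) \geq f(x)^t f(0)^{1-t} \geq e^{-n(1-t)} f(x) \geq t^n f(x) .
\]
Inserting this into (\ref{eq:gauge}) gives $\norm{x}^{-n} \geq f(x)/2$. Thus $Z - V \leq \log 2$, and so:
\[
\abs{V - Z} \leq V - Z + \log 4 .
\]
Next, since $\abs{K} = 1$, the map $x \mapsto n \log \norm{x}$ pushes Lebesgue measure forward to $e^z dz$. The factor $e^V$ cancels the density of $X$, and therefore:
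\[
\E \, e^{V - Z - \abs{Z-h}/2} \leq \int_\Real e^{-\abs{z-h}/2} dz = 4 .
\]
By Jensen's inequality, $\E (V - Z) \leq \frac{1}{2} \E \abs{Z-h} + \log 4$. Altogether:
\[
\E \abs{Z - h} \leq \E \abs{V - h} + \E \abs{V - Z} \leq \sqrt{n} + \frac{1}{2} \E \abs{Z - h} + 2 \log 4 ,
\]
so that $\E \abs{Z-h} \leq 2 \sqrt{n} + 4 \log 4 \leq 8 \sqrt{n}$.
\end{proof}

\begin{theorem}[Transference without In-Radius] \label{thm:free}
For every log-concave probability measure $\mu = f(x) dx$ with barycenter at the origin:
\[
P^N_{K_\mu} \leq C f(0)^{2/n} P^N_\mu ~,~ \frac{P^N_{K_\mu}}{P^{Lin}_{K_\mu}} \leq C \frac{P^N_\mu}{P^{Lin}_\mu} .
\]
\end{theorem}

\begin{proof}
This time set $a := e^{h/n}$. Jensen's inequality for the convex function $-\log f$ gives $1/a \leq f(0)^{1/n}$. We have $aY = e^\zeta X$ with $\zeta := \log (aU/S)$. Since $\E \abs{\log U} = 1/n$, Proposition \ref{prop:shell} yields $\E \abs{\zeta} \leq 9/\sqrt{n}$. Fix $\eps := 1/(32 C_0^2)$. By Markov's inequality, the event:
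\[
G := \set{ \abs{\zeta} \leq \frac{9}{\eps \sqrt{n}} \text{ and } \abs{X}^2 \leq \frac{n P^N_\mu}{\eps} }
\]
has probability at least $1 - 2\eps$. On $G$ we have $\abs{aY - X} \leq \abs{\zeta} e^{\abs{\zeta}} \abs{X} \leq C \sqrt{P^N_\mu}$.

Let $g$ be $1$-Lipschitz, and let primes denote an independent copy of the whole construction. On $G \cap G'$ we replace $Y, Y'$ by $X/a, X'/a$. On the complement we use Cauchy--Schwarz and the Poincar\'e inequality of $K$. This gives:
\[
\E \abs{g(Y) - \E g(Y)} \leq \E \abs{g(Y) - g(Y')} \leq \frac{2C + \sqrt{2}}{a} \sqrt{P^N_\mu} + \sqrt{4 \eps} \sqrt{2 P^N_K} .
\]
The last term equals $\sqrt{P^N_K} / (2 C_0)$, so it is absorbed into the left-hand side of (\ref{eq:Milman}). We obtain $P^N_K \leq C P^N_\mu / a^2$, and with it the first assertion. The second follows from Lemma \ref{lem:lin}, in which Proposition \ref{prop:shell} allows $s = e^{80} a$.
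\end{proof}

\subsection{An example: all of the balls $B_p^n$}

For $p \in [1,\infty)$, let $\mu$ have density proportional to $\exp(-\sum_i \abs{x_i}^p)$, and for $p = \infty$ let it be uniform on $[-1,1]^n$. Then $K_\mu$ is a dilate of $B_p^n$. By tensorization and Bobkov's one-dimensional estimate \cite{Bobkov}, every product of log-concave measures on the line satisfies $P^N_\mu \leq 12 P^{Lin}_\mu$. Theorem \ref{thm:free} thus gives the KLS bound for $B_p^n$, uniformly in $n$ and $p \in [1,\infty]$.

For this example alone there is a more elementary route, using the vector-field method of \cite{KM} on one half of the ball. We only need a consequence of Bochner's formula due to Klartag \cite{KlartagUncond}; see \cite[Section 2.3]{BartheKlartag} for the version without smoothness. It says that if a convex body is invariant under all coordinate reflections, then its Poincar\'e constant may be computed by testing only functions which are odd in one of the coordinates.

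\begin{proposition}
For all $p \in [1,\infty)$, $\; P^N_{B_p^n} \leq 20 \, n^{-2/p} \leq C P^{Lin}_{B_p^n}$.
\end{proposition}

\begin{proof}
By symmetry we may take $g$ odd in $x_1$, and work on $D := B_p^n \cap \set{x_1 > 0}$. Define:
\[
\delta := n^{-1/p} ~,~ t := \min(x_1,\delta) ~,~ \xi(x) := t^{p-1} x - (2 - t/\delta) e_1 .
\]
Both summands of $\xi$ have non-negative divergence. Where $x_1 < \delta$ the second contributes $1/\delta$, and where $x_1 > \delta$ the first contributes $n \delta^{p-1} = 1/\delta$. Since $x_1 > 0$ and $\abs{x} \leq \sum_i \abs{x_i} \leq \delta^{1-p}$, we have $\abs{\xi}^2 \leq 1 + 4$ on $D$. At almost every point of $\partial D \cap \set{x_1 > 0}$, the vector $N = (\mathrm{sgn}(x_i) \abs{x_i}^{p-1})_i$ is an outer normal, and:
\[
\scalar{\xi,N} = t^{p-1} - (2 - t/\delta) x_1^{p-1} \leq 0 .
\]
As $g = O(x_1)$, the field $g^2 \xi$ is Lipschitz on $D$ and vanishes on $\set{x_1 = 0}$. By the divergence theorem:
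\[
\frac{1}{\delta} \int_D g^2 dx \leq \int_D g^2 \, \mathrm{div} \, \xi \, dx \leq -2 \int_D g \scalar{\nabla g,\xi} dx \leq 2 \sqrt{5} \int_D \abs{g} \abs{\nabla g} dx ,
\]
and Cauchy--Schwarz gives the first inequality. The second follows from the inclusion $B_p^n \supset [-\delta,\delta]^n$ and the standard bound $P^{Lin}_\Omega \geq c \abs{\Omega}^{2/n}$ (e.g. \cite{MP}).
\end{proof}

\section{A bound by boundary curvature} \label{sec:curv}

Let $\Omega$ be a strictly convex body with smooth boundary and outer unit normal $\nu$. Denote by $\kappa_1,\ldots,\kappa_{n-1}$ the principal curvatures of $\partial \Omega$, by $\kappa$ their minimum and by $H$ their sum. For smooth $u$ with $\scalar{\nabla u,\nu} = 0$ on $\partial \Omega$, Reilly's formula \cite{Reilly} reads:
\begin{equation} \label{eq:Reilly}
\int_\Omega (\Delta u)^2 dx = \int_\Omega \norm{\nabla^2 u}_{HS}^2 dx + \int_{\partial \Omega} \mathrm{II}(\nabla u,\nabla u) \, d\H^{n-1} ,
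\end{equation}
where $\mathrm{II} \geq \kappa \, \mathrm{Id}$ is the second fundamental form. As in \cite{KlartagUncond,KMReilly}, we apply it to the solution of a Neumann problem.

\begin{theorem}[Curvature Bound] \label{thm:curv}
For every such $\Omega$:
\[
P^N_\Omega \leq C \frac{\abs{\Omega}}{\abs{\partial \Omega}} \int_{\partial \Omega} \frac{d\lambda_{\partial \Omega}}{\kappa} \leq C \int_{\partial \Omega} \frac{d\lambda_{\partial \Omega}}{H} \int_{\partial \Omega} \frac{d\lambda_{\partial \Omega}}{\kappa} .
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 11]{KM}, $\Omega$ is isotropic, $n$ is large, and the right-hand side carries the extra factor $\abs{\partial \Omega} / (\sqrt{n} \abs{\Omega}^{(n-1)/n})$. By the isoperimetric inequality this factor is at least $\sqrt{n} \abs{B_2^n}^{1/n} \geq 2$, so Theorem \ref{thm:curv} contains that result.
\end{remark}

\begin{proof}
Write $\rho := \abs{\Omega} / \abs{\partial \Omega}$, $L := \int \kappa^{-1} d\lambda_{\partial \Omega}$ and $d(x) := \mathrm{dist}(x,\partial \Omega)$. Almost every $x \in \Omega$ is uniquely of the form $y - t \nu(y)$ with $y \in \partial \Omega$ and $t = d(x)$. Here $t$ ranges over an interval $(0,\tau(y))$, on which the Jacobian $J(y,t) = \prod_i (1 - t \kappa_i(y))$ is non-increasing and at most $e^{-t H(y)}$. Integrating $J$ as in Heintze--Karcher \cite{HK}, we get:
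\[
\rho \leq \int_{\partial \Omega} \frac{d\lambda_{\partial \Omega}}{H} \leq L ,
\]
which proves the second inequality of the theorem.

For a Lipschitz function $w \geq 0$, monotonicity of $J$ gives:
\[
w(y - t\nu) J(y,t) \leq w(y) + \int_0^t \abs{\nabla w}(y - s \nu) J(y,s) ds .
\]
Fix $r > 0$, and integrate over $t < \min(r,\tau(y))$ and then over $y$:
\begin{equation} \label{eq:layer}
\int_{\set{d < r}} w \, d\lambda_\Omega \leq r \brac{ \frac{1}{\rho} \int w \, d\lambda_{\partial \Omega} + \int \abs{\nabla w} d\lambda_\Omega } .
\end{equation}
By Brunn--Minkowski, $r \mapsto \log \lambda_\Omega(d \geq r)$ is concave. Its right derivative at $0$ is $-1/\rho$, and so $\lambda_\Omega(d \geq r) \leq e^{-r/\rho}$.

Now let $g$ be $1$-Lipschitz with $\int g \, d\lambda_\Omega = 0$; by mollification we may assume it is smooth. Solve $\Delta u = g$ with Neumann boundary conditions, set $w := \abs{\nabla u}$, and write $\norm{\cdot}_2$ for the norm of $L^2(\lambda_\Omega)$. By (\ref{eq:Reilly}):
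\[
\frac{1}{\rho} \int \kappa w^2 d\lambda_{\partial \Omega} + \int \abs{\nabla w}^2 d\lambda_\Omega \leq \norm{g}_2^2 .
\]
By Cauchy--Schwarz, the bracket in (\ref{eq:layer}) is then at most $\sqrt{L/\rho + 1} \norm{g}_2 \leq \sqrt{2L/\rho} \norm{g}_2$. Moreover $\norm{w}_2^2 = -\int g u \, d\lambda_\Omega \leq \sqrt{P^N_\Omega} \norm{g}_2 \norm{w}_2$. Splitting $\Omega$ into $\set{d < r}$ and $\set{d \geq r}$, we obtain:
\[
\norm{g}_2^2 = -\int \scalar{\nabla g,\nabla u} d\lambda_\Omega \leq \int w \, d\lambda_\Omega \leq \brac{ r \sqrt{2L/\rho} + e^{-r/(2\rho)} \sqrt{P^N_\Omega} } \norm{g}_2 .
\]
The choice $r = 2 \rho \log (2 C_0)$ gives $\norm{g}_2 \leq C \sqrt{\rho L} + \sqrt{P^N_\Omega}/(2 C_0)$. It follows from (\ref{eq:Milman}) that $P^N_\Omega \leq C \rho L$.
\end{proof}

\end{document}
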